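\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem*{repA}{Theorem \ref{thm:measurables}}
\newtheorem*{repB}{Theorem \ref{thm:extension}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}
\begin{document}
\title{Measurable cardinals and small hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
    Goldberg proved, without the Axiom of Choice, that an elementary embedding
    of the universe into itself yields a closed unbounded class of cardinals
    \(\kappa\) such that \(\kappa\) or \(\kappa^+\) is measurable.
    This paper gives a short proof from first principles, in which the measure
    is read off from one ordinal and one small elementary substructure.
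    The method also gives a short proof of Goldberg's filter extension theorem.
\end{abstract}

\section{Introduction}
\subsection{Measurable successor cardinals}
The Axiom of Choice rules out both measurable successor cardinals and,
by a theorem of Kunen \cite{Kunen}, nontrivial elementary embeddings
\(j : V\to V\). In its absence the two phenomena are connected.
Although ZF does not prove that there is an uncountable regular cardinal
(granting the consistency of large cardinals \cite{Gitik}), Woodin
\cite[Theorem 227]{Woodin} showed that the successor of a singular limit of
supercompact cardinals is regular, and Cutolo \cite{Cutolo} obtained
measurable successors from Berkeley and extendible cardinals.
Building on their work and that of Asper\'o \cite{Aspero},
Goldberg \cite{Goldberg} found that a single embedding \(j : V\to V\)
gives a proper class of measurable successors. His proof needs only a
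first-order consequence of such an embedding, the existence of a
\textit{rank Berkeley cardinal}.\footnote{
    A preprint of McCallum \cite{McCallum} claims to refute these hypotheses
    in ZF. We make no use of that claim.}

\subsection{Main results}
Our purpose is to give a simpler proof of Goldberg's theorem,
with the same hypothesis and conclusion.
\begin{repA}[Goldberg]
    Given a rank Berkeley cardinal, the cardinals \(\kappa\) for which
    \(\kappa\) or \(\kappa^+\) is measurable include a closed unbounded class.
\end{repA}
Measurable cardinals are regular, so \(\kappa^+\) is measurable for every
singular member \(\kappa\) of this class. There are arbitrarily large such
\(\kappa\) of any prescribed infinite regular cofinality.

The original proof \cite[\S\S2--3]{Goldberg} passes from a lightface Vop\v{e}nka
principle to almost extendible cardinals, and from these to almost supercompact
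cardinals. It then constructs normal fine ultrafilters, proves a wellordered
collection lemma, wellorders the sufficiently complete ultrafilters on an ordinal
by means of a wellfounded ultrapower, and finishes with a choiceless form of
Ulam's splitting theorem.

We make two changes. First, we obtain the required small elementary substructures
in one step, by observing that their least possible heights are fixed by rank
Berkeley embeddings (Lemma \ref{lma:hull}). Second, we do not look for an atom of
the closed unbounded filter. We take \textit{any} ordinal that lies in all the
\(\omega\)-closed unbounded sets of a suitable substructure, and check that the
ultrafilter it determines is already \(\kappa\)-complete
(Theorem \ref{thm:criterion}). Vop\v{e}nka's principle, extendibility, fine
ultrafilters, ultrapowers, the wellordering of ultrafilters, and Ulam's theorem
all drop out. The proof occupies Sections \ref{section:hulls} and
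\ref{section:measurables} and assumes only basic set theory.

Section \ref{section:filters} applies the same criterion to a second theorem of
\cite{Goldberg}.
\begin{repB}[Goldberg]
    Given a rank Berkeley cardinal, there is a closed unbounded class of
    cardinals \(\kappa\) such that each \(\kappa\)-complete filter on an ordinal
    is contained in a \(\kappa\)-complete ultrafilter.
\end{repB}
The argument of \cite[\S4.5]{Goldberg} considers all embeddings with a given
filter in their range, and uses the semi-linearity of the Ketonen order to
control the many preimages of that filter. We apply an embedding to the filter
first. This supplies a single preimage, and semi-linearity is no longer needed.
We do not reprove the results of \cite{Goldberg} on atoms or on the Ketonen order.

Several ingredients are due to others, though all are proved here.
The statement of Lemma \ref{lma:hull} is a form of Goldberg's almost
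supercompactness (\cite[\S2.2]{Goldberg}, \cite[\S6]{Continuum};
compare \cite{Aspero}). In Theorem \ref{thm:criterion}, the first step is the
induction behind his collection lemma, and the second comes from Woodin's proof
of Kunen's theorem \cite[\S23]{Kanamori}. The third combines Kunen's way of
extending filters under determinacy with the fact that saturation improves the
completeness of an extension. Both of these appear in
\cite[\S\S3.2--3.3]{Goldberg} as steps toward Ulam's theorem. Elementary
substructures were used for Ulam's theorem, under other hypotheses, in
\cite[Theorem 5.2]{Even}. Lemma \ref{lma:cofinality} follows Usuba's argument
\cite[\S3]{Usuba}, and Lemma \ref{lma:intersections} is from
\cite[\S3.2]{Goldberg}.

\section{Small hulls}\label{section:hulls}
\subsection{Rank Berkeley cardinals}
We work in ZF. An infinite cardinal \(\lambda\) is \textit{rank Berkeley} if
whenever \(\nu < \lambda\leq\beta\), some elementary \(j : V_\beta\to V_\beta\)
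has \(\nu < \crit(j) < \lambda\).

As Schlutzenberg and Woodin observed, if \(j : V\to V\) is nontrivial and
elementary (in NBG without choice), then \(\lambda = \sup_n j^n(\crit(j))\) is
rank Berkeley. Otherwise \(j\), which fixes \(\lambda\), would fix the
lexicographically least counterexample \((\nu,\beta)\). Since \(j\) moves every
ordinal in \([\crit(j),\lambda)\), we would have \(\nu < \crit(j)\), and
\(j\restriction V_\beta\) would show that \((\nu,\beta)\) is no counterexample.

From now on, \(\lambda\) is a fixed rank Berkeley cardinal. The definitions to
which we apply elementarity involve only sets of rank at most finitely far above
their parameters, so they are absolute to any limit level \(V_\beta\) containing
those parameters.

\begin{lma}\label{lma:fix}
    For any \(\nu < \lambda\) and ordinals \(\gamma_1,\dots,\gamma_n\), there are
    a limit ordinal \(\beta\) above \(\lambda,\gamma_1,\dots,\gamma_n\) and an
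    elementary \(j : V_\beta\to V_\beta\) that fixes each \(\gamma_i\) and has
    \(\nu < \crit(j) < \lambda\).
    \begin{proof}
        Let \(\rho\) code \((\lambda,\gamma_1,\dots,\gamma_n)\) by G\"odel
        pairing, and let \(\beta = \omega\cdot\rho+\omega\). Then
        \(\omega\cdot\rho\) is the largest limit ordinal in \(V_\beta\). Hence each
        \(\gamma_i\) is definable in \(V_\beta\) without parameters, and is
        fixed by every elementary \(j : V_\beta\to V_\beta\).
    \end{proof}
\end{lma}

\begin{lma}\label{lma:count}
    Suppose \(\beta\) is a limit ordinal, \(j : V_\beta\to V_\beta\) is
    elementary with critical point \(\nu\), and \(T\in V_\beta\) is a set of
    ordinals such that \(j(T)\subseteq\ran(j)\). Then \(\ot(T) < \nu\).
    \begin{proof}
        Otherwise \(\ot(j(T))\geq j(\nu) > \nu\), so \(j(T)\) has a \(\nu\)-th
        element. It has the form \(j(\xi)\) with \(\xi\in T\). If \(\xi\) is the
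        \(i\)-th element of \(T\), then \(j(i) = \nu\), which is impossible.
    \end{proof}
\end{lma}

\subsection{The hull lemma}
A \textit{hull of \(V_\alpha\) of height \(\eta\)} is the range of an elementary
embedding \(\pi : V_\eta\to V_\alpha\), possibly the identity.

\begin{lma}\label{lma:hull}
    For each \(\nu < \lambda\) and each ordinal \(\gamma\), there is an ordinal
    \(\rho\) such that for all \(\alpha > \max(\nu,\gamma)\) and
    \(x\in V_\alpha\), some hull \(M\) of \(V_\alpha\) of height less than
    \(\rho\) satisfies
    \begin{equation}\label{eq:hull}
        x\in M,\qquad \nu\subseteq M,\qquad M\cap\gamma\text{ is cofinal in }\gamma.
    \end{equation}
    \begin{proof}
        Let \(h(\alpha,x)\) be the least height of a hull of \(V_\alpha\)
        satisfying \eqref{eq:hull}; note that \(V_\alpha\) itself is such a hull.
        We must show that the range of \(h\) is a set. By Replacement, it is
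        enough to show that for every ordinal \(\epsilon\), the set
        \[T = \{h(\alpha,x) : \max(\nu,\gamma) < \alpha < \epsilon,\ x\in V_\alpha\}\]
        has ordertype less than \(\lambda\).

        By Lemma \ref{lma:fix}, take \(j\) fixing \(\gamma\) and \(\epsilon\) with
        \(\nu < \crit(j) < \lambda\). Then \(j(T) = T\). Suppose
        \(\eta = h(\alpha,x)\) with \(\alpha < \epsilon\), as witnessed by
        \(M = \ran(\pi)\). Then \(j[M] = \ran(j\circ\pi)\) is a hull of
        \(V_{j(\alpha)}\) of the same height \(\eta\). It contains \(j(x)\), includes
        \(\nu\), and meets \(\gamma = j(\gamma)\) cofinally. Therefore
        \[j(\eta) = h(j(\alpha),j(x))\leq\eta.\]
        So \(j\) fixes \(T\) pointwise, and Lemma \ref{lma:count} gives
        \(\ot(T) < \lambda\).
    \end{proof}
\end{lma}

Let \(\rho(\nu,\gamma)\) be the least such \(\rho\), and let \(\theta(X)\) be the
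least ordinal onto which no subset of \(X\) can be mapped. Let \(K\) be the class
of cardinals \(\kappa > \lambda\) such that
\[\rho(\nu,\gamma) < \kappa\quad\text{and}\quad\theta(V_\gamma) < \kappa
\qquad\text{for all }\nu < \lambda\text{ and }\gamma < \kappa.\]
Being a class of closure points, \(K\) is closed unbounded.
\textit{For the rest of the paper, fix \(\kappa\in K\).}

Call a set \textit{small} if it is the image of a subset of \(V_\eta\) for some
\(\eta < \kappa\). Subsets, images, finite products, and powersets of small sets
are small. The definition of \(K\) gives the following two facts.
\begin{itemize}
    \item[(A)] Every small wellordered set has ordertype less than \(\kappa\).
    \item[(B)] For all limit \(\alpha > \kappa\), \(x\in V_\alpha\),
    \(\nu < \lambda\), and \(\gamma < \kappa\), some small hull of \(V_\alpha\)
    satisfies \eqref{eq:hull}.
\end{itemize}
Taking \(x\) to be a tuple, we can put any finitely many sets into the hull.

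\section{Measurable cardinals}\label{section:measurables}
\subsection{An extension criterion}
All filters are proper. A set is \textit{\(H\)-positive} if it meets every member
of the filter \(H\). For an infinite cardinal \(\mu\), a filter is
\textit{\(\mu\)-complete} if it is closed under intersections of sequences of
length less than \(\mu\). An uncountable cardinal \(\mu\) is \textit{measurable} if it
carries a nonprincipal \(\mu\)-complete ultrafilter.

An ultrafilter \(U\) on \(X\) is \(\mu\)-complete provided that every function from
\(X\) to an ordinal below \(\mu\) is constant on a set in \(U\). Indeed, given
\(\langle A_i : i < \gamma\rangle\) in \(U\), consider the function sending \(a\)
to the least \(i\) with \(a\notin A_i\), or to \(\gamma\) if there is none.

A \textit{strong base} for a filter \(H\) is an indexed family
\(\langle B_p : p\in P\rangle\) of members of \(H\) such that every member of
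\(H\) includes some \(B_p\), and \(\bigcap_{p\in Q}B_p\in H\) for every small
nonempty \(Q\subseteq P\).

\begin{thm}\label{thm:criterion}
    Suppose \(H\) is a filter on \(X\) with a strong base. Suppose
    \(\beta > \kappa\) is a limit ordinal, \(X\in V_\beta\), and
    \(j : V_\beta\to V_\beta\) is elementary with \(\crit(j) < \lambda\) and
    \(j[X]\in j(H)\). Then \(H\) extends to a \(\kappa\)-complete ultrafilter.
    \begin{proof}
        Fix a limit ordinal \(\alpha\) such that \(\kappa\), \(X\), \(H\), and the
        base \(\langle B_p : p\in P\rangle\) belong to \(V_\alpha\). In this proof,
        ``hull'' means ``small hull of \(V_\alpha\) containing these four
        objects.'' If \(M\) is a hull, then by elementarity each member of
        \(H\cap M\) includes \(B_p\) for some \(p\in P\cap M\). As \(P\cap M\) is
        small,
        \begin{equation}\label{eq:meet}
            \textstyle\bigcap(H\cap M)\in H.
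        \end{equation}

        \textit{Step 1: \(H\) is \(\kappa\)-complete.}
        If not, let \(\gamma < \kappa\) be the least length of a sequence
        \(\langle A_i : i < \gamma\rangle\) in \(H\) whose intersection is not in
        \(H\). Then \(\gamma\) is a limit ordinal. By (B), take a hull \(M\)
        containing the sequence, with \(M\cap\gamma\) cofinal in \(\gamma\). For
        each \(\xi\in M\cap\gamma\), the set \(\bigcap_{i\leq\xi}A_i\) belongs to
        \(H\cap M\). Hence \(\bigcap_{i < \gamma}A_i\supseteq\bigcap(H\cap M)\),
        contrary to \eqref{eq:meet}.

        \textit{Step 2: few fibers are positive.}
        Let \(\nu = \crit(j)\). For \(\gamma < \kappa\) and \(f : X\to\gamma\), let
        \[T_f = \{\xi < \gamma : f^{-1}\{\xi\}\text{ is \(H\)-positive}\}.\]
        By Step 1, \(f^{-1}[T_f]\in H\). If \(\xi\in j(T_f)\), then
        \(j(f)^{-1}\{\xi\}\) is \(j(H)\)-positive and so meets \(j[X]\). Thus
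        \(\xi = j(f)(j(a)) = j(f(a))\) for some \(a\in X\).
        By Lemma \ref{lma:count}, \(\ot(T_f) < \nu\).

        \textit{Step 3: the ultrafilter.}
        By (B), take a hull \(M\) with \(\nu\subseteq M\), say the range of
        \(\pi : V_\eta\to V_\alpha\). By \eqref{eq:meet}, pick a point
        \(a\in\bigcap(H\cap M)\). Let \(\bar X = \pi^{-1}(X)\) and
        \[D = \{A\subseteq\bar X : a\in\pi(A)\}.\]
        Since \(\eta\) is a limit ordinal, \(D\in V_\eta\). Let \(U = \pi(D)\).
        Then \(U\in M\), and
        \[A\in U\iff a\in A\qquad\text{for all }A\in P(X)\cap M.\]
        In particular, \(M\) satisfies that \(U\) is an ultrafilter on \(X\)
        extending \(H\).

        Suppose \(\gamma < \kappa\) and \(f : X\to\gamma\) both belong to \(M\).
        Then \(f^{-1}[T_f]\in H\cap M\), so \(f(a)\in T_f\). The increasing
        enumeration of \(T_f\) belongs to \(M\), and its domain is included in
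        \(\nu\subseteq M\), so \(T_f\subseteq M\). Therefore \(f(a)\in M\). The fiber
        \(f^{-1}\{f(a)\}\) thus belongs to \(M\) and contains \(a\), so it belongs
        to \(U\).

        Hence \(M\) also satisfies that every function from \(X\) to an ordinal
        below \(\kappa\) is constant on a set in \(U\). Since
        \(M\preceq V_\alpha\), both statements about \(U\) are true.
    \end{proof}
\end{thm}

\subsection{The \(\omega\)-closed unbounded filter}
\begin{lma}\label{lma:cofinality}
    \(\cf(\kappa^+)\geq\kappa\). Consequently, by \textnormal{(A)}, every small
    subset of \(\kappa^+\) is bounded.
    \begin{proof}
        Suppose \(\gamma < \kappa\) and \(c : \gamma\to\kappa^+\) is increasing and
        cofinal. Take a small hull \(M\) of \(V_{\kappa^++\omega}\) containing
        \(\kappa\) and \(c\), with \(M\cap\gamma\) cofinal in \(\gamma\). Then
        \(M\cap\kappa^+\) is cofinal in \(\kappa^+\), and \(M\) contains a
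        surjection from \(\kappa\) onto each nonzero ordinal in \(M\cap\kappa^+\).
        So \(\kappa^+\) is the union of the small sets
        \[Y_i = \{g(i) : g\in M,\ g : \kappa\to\kappa^+\}\qquad(i < \kappa).\]
        By (A), the increasing enumerations of the \(Y_i\) together map a subset of
        \(\kappa\times\kappa\) onto \(\kappa^+\), which is impossible.
    \end{proof}
\end{lma}

\begin{thm}[Goldberg]\label{thm:measurables}
    Given a rank Berkeley cardinal, the cardinals \(\kappa\) for which
    \(\kappa\) or \(\kappa^+\) is measurable include a closed unbounded class.
    \begin{proof}
        We show that our arbitrary \(\kappa\in K\) is such a cardinal.
        Let \(\delta = \kappa^+\). An \textit{\(\omega\)-club} is an unbounded subset
        of \(\delta\) closed under suprema of increasing \(\omega\)-sequences.

        The intersection of a small nonempty family \(Q\) of \(\omega\)-clubs is an
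        \(\omega\)-club. Closure is clear. For unboundedness, given
        \(\xi_0 < \delta\), let
        \[\xi_{n+1} = \sup\{\min(C\setminus(\xi_n+1)) : C\in Q\}.\]
        By Lemma \ref{lma:cofinality}, these ordinals and their supremum are below
        \(\delta\). Each \(C\in Q\) meets every interval \((\xi_n,\xi_{n+1}]\), and
        so contains \(\sup_n\xi_n\). Thus the \(\omega\)-clubs, indexed by
        themselves, are a strong base for a filter \(H\) on \(\delta\).

        By Lemma \ref{lma:fix}, take \(j : V_\beta\to V_\beta\) fixing \(\delta\)
        with \(\crit(j) < \lambda\). Since \(j\) preserves suprema of
        \(\omega\)-sequences in \(\delta\), the set \(j[\delta]\) is an
        \(\omega\)-club. Hence \(j[\delta]\in H = j(H)\). By
        Theorem \ref{thm:criterion}, \(H\) extends to a \(\kappa\)-complete
        ultrafilter \(U\), which is nonprincipal because \(H\) contains the final
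        segments of \(\delta\).

        If \(U\) is \(\kappa^+\)-complete, then \(\kappa^+\) is measurable.
        Otherwise some \(f : \delta\to\kappa\) is constant on no set in \(U\), and
        \(\{A\subseteq\kappa : f^{-1}[A]\in U\}\) witnesses that \(\kappa\) is
        measurable.
    \end{proof}
\end{thm}

\section{Filters on ordinals}\label{section:filters}
\subsection{A wellfounded relation}
We continue with the same \(\kappa\in K\), and fix an ordinal \(\delta\geq\kappa\).
\begin{lma}[Goldberg]\label{lma:intersections}
    If \(G\) is a \(\kappa\)-complete filter on \(\delta\) and \(Q\subseteq G\) is
    small and nonempty, then \(\bigcap Q\in G\).
    \begin{proof}
        Call two ordinals below \(\delta\) equivalent if they lie in the same
        members of \(Q\). The set of equivalence classes injects into \(P(Q)\) and
        is wellordered by least elements, so by (A) there are fewer than \(\kappa\)
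        classes. Each class other than \(\bigcap Q\) is disjoint from a member of
        \(Q\), so its complement is in \(G\). Now intersect these complements.
    \end{proof}
\end{lma}

Let \(E\) be the set of elementary \(k : V_{\delta+\omega}\to V_{\delta+\omega}\),
including the identity. Each \(k\in E\) fixes \(\delta\) and commutes with
intersections of \(\omega\)-sequences of subsets of \(\delta\). For nonempty
\(\sigma\subseteq E\) and \(A\subseteq\delta\), let
\[\sigma(A) = \bigcap_{k\in\sigma}k(A),\qquad R_\sigma = \bigcap_{k\in\sigma}k[\delta].\]
For filters \(F\) and \(G\) on \(\delta\), write \(\sigma : F\to G\) if
\(\sigma(A)\in G\) for all \(A\in F\). Write \(F\lhd G\) if
\(\delta\setminus R_\sigma\in G\) for some \(\sigma : F\to G\).
This relation takes the place of the Ketonen order of \cite{Goldberg}.

\begin{lma}\label{lma:minimal}
    Every nonempty set \(S\) of \(\kappa\)-complete filters on \(\delta\) has a
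    member with no \(\lhd\)-predecessor in \(S\).
    \begin{proof}
        Take a small hull \(M\) of \(V_{\delta+\omega+\omega}\) containing
        \(\delta\), \(E\), and \(S\). Simultaneously for all \(G\in S\cap M\), define
        \begin{align*}
            A^0_G &= \textstyle\bigcap(G\cap M),\\
            A^{n+1}_G &= \textstyle\bigcap\{\sigma(A^n_F) :
                F\in S\cap M,\ \sigma\in M,\ \sigma : F\to G\}.
        \end{align*}
        The families being intersected are small, and they are nonempty since
        \(\delta\in G\) and \(\{\mathrm{id}\} : G\to G\). By
        Lemma \ref{lma:intersections} and induction, \(A^n_G\in G\) for all \(n\).
        So \(A_G = \bigcap_n A^n_G\) belongs to \(G\).

        Choose \(G\in S\cap M\) so that \(\xi = \min A_G\) is as small as possible.
        Suppose \(G\) has a predecessor in \(S\). By elementarity, there are
        \(F\in S\cap M\) and \(\sigma\in M\) with \(\sigma : F\to G\) and
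        \(\delta\setminus R_\sigma\in G\cap M\). In particular,
        \(\xi\notin R_\sigma\). But for every \(k\in\sigma\), we have
        \(\xi\in\bigcap_n k(A^n_F) = k(A_F)\), and hence
        \[\xi\geq k(\min A_F)\geq k(\xi)\geq\xi.\]
        Thus every \(k\in\sigma\) fixes \(\xi\), so \(\xi\in R_\sigma\),
        a contradiction.
    \end{proof}
\end{lma}

\subsection{Extending complete filters}
As in \cite[\S4.5]{Goldberg}, we take a minimal counterexample and consider
intersections of ranges of embeddings.
\begin{thm}[Goldberg]\label{thm:extension}
    Given a rank Berkeley cardinal, there is a closed unbounded class of
    cardinals \(\kappa\) such that each \(\kappa\)-complete filter on an ordinal
    is contained in a \(\kappa\)-complete ultrafilter.
    \begin{proof}
        The class is again \(K\). It suffices to treat ordinals
        \(\delta\geq\kappa\), since a filter on a smaller ordinal generates one on
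        \(\kappa\). Let \(S\) consist of the \(\kappa\)-complete filters on
        \(\delta\) that lie in no \(\kappa\)-complete ultrafilter, and suppose
        \(S\neq\emptyset\). By Lemma \ref{lma:minimal}, fix \(F\in S\) with no
        predecessor in \(S\).

        By Lemma \ref{lma:fix}, take \(j : V_\beta\to V_\beta\) fixing \(\kappa\),
        \(\delta\), and \(\delta+\omega\), with \(\crit(j) < \lambda\). Let
        \(G = j(F)\) and \(k = j\restriction V_{\delta+\omega}\). Then \(k\in E\), and
        \[\{k\} : F\to G,\qquad \{k\} : G\to j(G).\]
        Since \(j(S) = S\), the filter \(G\) also belongs to \(S\) and has no
        predecessor in \(S\). In particular \(F\lhd G\) fails, which says that all
        the sets
        \[B_{A,\sigma} = A\cap R_\sigma\qquad(A\in G,\ \sigma : F\to G)\]
        are nonempty.

        Given a small nonempty set \(Q\) of such pairs \((A,\sigma)\), let \(A^*\)
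        be the intersection of their first coordinates and \(\sigma^*\) the union of
        their second coordinates. Lemma \ref{lma:intersections} shows that
        \(A^*\in G\), and that
        \(\sigma^*(C) = \bigcap_{(A,\sigma)\in Q}\sigma(C)\in G\) for each
        \(C\in F\). So \(\sigma^* : F\to G\), and
        \(\bigcap_{(A,\sigma)\in Q}B_{A,\sigma} = B_{A^*,\sigma^*}\). Therefore the
        sets \(B_{A,\sigma}\) form a strong base for a filter \(H\). It extends
        \(G\), since \(B_{A,\{k\}}\subseteq A\).

        By elementarity, \(j(H)\) is generated by the sets \(A\cap R_\sigma\) with
        \(A\in j(G)\) and \(\sigma : G\to j(G)\). Taking \(A = \delta\) and
        \(\sigma = \{k\}\), we see that \(j[\delta]\in j(H)\). By
        Theorem \ref{thm:criterion}, \(H\) extends to a \(\kappa\)-complete
        ultrafilter. Then so does \(G\), contradicting \(G\in S\).
    \end{proof}
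\end{thm}

\section{Questions}
Theorem \ref{thm:criterion} does not require \(X\) to be wellorderable.
For example, let \(\delta = \kappa^+\) and \(X = [\delta]^\omega\). The sets
\([C]^\omega\), for \(C\) an \(\omega\)-club, form a strong base for a filter on
\(X\), and \(j[X] = [j[\delta]]^\omega\) for \(j\) as in
Theorem \ref{thm:measurables}. So this filter extends to a \(\kappa\)-complete
ultrafilter. Goldberg \cite[\S5]{Goldberg} asks whether such a filter can be shown
to be atomic, which we leave open. Lemma \ref{lma:minimal}, by contrast, does use
the wellordering of the underlying set.
\begin{qst}
    Let \(\kappa\in K\), and let \(H\) be a filter on an arbitrary set that is
    closed under intersections of small subfamilies. Must \(H\) extend to a
    \(\kappa\)-complete ultrafilter?
\end{qst}

\begin{thebibliography}{99}
\bibitem{Aspero} D.~Asper\'o.
A short note on very large large cardinals (without choice). Unpublished note.
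\bibitem{Cutolo} R.~Cutolo.
Berkeley cardinals and the structure of \(L(V_{\delta+1})\).
\textit{J. Symb. Log.} 83 (2018).
\bibitem{Gitik} M.~Gitik.
All uncountable cardinals can be singular. \textit{Israel J. Math.} 35 (1980).
\bibitem{Even} G.~Goldberg.
Even ordinals and the Kunen inconsistency. arXiv:2006.01084.
\bibitem{Goldberg} G.~Goldberg.
Measurable cardinals and choiceless axioms. arXiv:2106.05916.
\bibitem{Continuum} G.~Goldberg.
Choiceless cardinals and the continuum problem. arXiv:2201.11557.
\bibitem{Kanamori} A.~Kanamori.
\textit{The Higher Infinite}. Second edition, Springer, 2003.
\bibitem{Kunen} K.~Kunen.
Elementary embeddings and infinitary combinatorics.
\textit{J. Symb. Log.} 36 (1971), 407--413.
\bibitem{McCallum} R.~McCallum.
Inconsistency of Reinhardt cardinals with ZF. arXiv:2601.10231.
\bibitem{Usuba} T.~Usuba.
Choiceless L\"owenheim--Skolem property and uniform definability of grounds.
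arXiv:1904.00895.
\bibitem{Woodin} W.~H.~Woodin.
Suitable extender models I. \textit{J. Math. Log.} 10 (2010).
\end{thebibliography}
\end{document}
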